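# Small Memory Self-Stabilizing Simulation of Distributed Algorithms in Diameter-Independent Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of making an arbitrary distributed algorithm self-stabilizing. Awerbuch and Varghese [FOCS 1991] gave two compilers for a deterministic algorithm that runs in $T$ rounds with $S$ bits per node. One stabilizes in $O(T)$ rounds, but stores the entire execution in $\Theta(TS)$ bits per node. The other uses little memory, but its stabilization time grows with the diameter of the network. To our knowledge, every later general compiler pays one of these two prices.

We show that both can be avoided. For $n$-node networks with identifiers, we give a deterministic asynchronous compiler with stabilization time $(1+\epsilon)T+1$ and memory $\epsilon^{-1}S\operatorname{polylog} n$. The time is essentially optimal, including its leading constant. In synchronous networks, the memory overhead can instead be reduced to one output register and $\operatorname{polylog} n$ further bits, with stabilization time $T\operatorname{polylog} n$.

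As an application, we obtain a general synchronous compiler with polylogarithmic memory overhead whose outputs recover from the corruption of $f$ nodes in $f\operatorname{polylog} n$ rounds.

## 1 Introduction

A distributed algorithm is *self-stabilizing* [Dij74] if it reaches correct outputs, and keeps them, whatever the initial contents of its memory. Such algorithms are hard to design directly, so one would like to compile them from ordinary ones.

Suppose that a deterministic synchronous algorithm $\mathcal A$ takes $T$ rounds and $S$ bits per node. The *rollback compiler* [AV91] stores all $T$ states of every node and keeps recomputing each from its predecessors. It preserves the running time and multiplies the memory by $T$. The *resynchronizer* [AV91] re-executes $\mathcal A$ under network-wide coordination. It essentially preserves the memory, but its time includes the diameter $D$, which can be far larger than $T$.

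This paper resolves, up to polylogarithmic factors in the memory, the question of whether one compiler can preserve both resources. Our contributions are as follows.

- We keep the stabilization time of rollback and replace its memory factor $T$ by $\operatorname{polylog} n$. This holds on every graph and under asynchronous scheduling.
- For synchronous networks, we show that a single working copy of the state of $\mathcal A$ suffices. We use this to make the recovery time adapt to the number of faults, again with small memory.

Throughout, nodes have distinct $O(\log n)$-bit identifiers and $T\le n^{O(1)}$.

**Theorem 1.1 (Main Result).** *Let $\mathcal A$ be a deterministic $T$-round algorithm with $S$-bit states. For every integer $1\le L\le T$, there is a deterministic asynchronous self-stabilizing simulation of $\mathcal A$ with the following guarantees.*

1. *It stabilizes in $T+O(L\log^7 n)$ rounds.*
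2. *Each node uses $O\big(\frac TL(S+\log n)\log n+\log^8 n\big)$ bits.*

*Consequently, for every $0<\epsilon\le1$, stabilization in $(1+\epsilon)T+1$ rounds is possible with $O(\epsilon^{-1}(S+\log n)\log^8 n)$ bits per node.*

For example, let $S=O(\log n)$, $T=n^{1/10}$ and $D=\sqrt n$. The earlier compilers need either $\Omega(n^{1/10})$ bits or $\Omega(\sqrt n)$ rounds. Theorem 1.1 needs $\operatorname{polylog} n$ bits and $O(n^{1/10})$ rounds.

**Theorem 1.2 (Additive Overhead).** *If the outputs of $\mathcal A$ have $Y$ bits, then $\mathcal A$ has a deterministic synchronous self-stabilizing simulation that stabilizes in $O(T\log^7 n)$ rounds and uses $S+Y+O(\log^8 n)$ bits per node.*

We have not optimized the exponents, and we do not claim that the polylogarithmic factors are necessary. Rollback remains preferable for very small $T$, and it also works without identifiers.

**Paper Organization.** Section 2 fixes the model. Section 3 explains the ideas and states the application to time-adaptive recovery. Section 4 introduces the clusters and clocks used by the simulation, which is described in Section 5. Section 6 derives its correctness from a lemma proved in Section 7. Section 8 treats synchronous networks, and Section 9 supplies the clustering and coding subroutines.

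### 1.1 Related Work

*General Compilers.* The closest work is that of Awerbuch and Varghese [AV91]. Lenzen, Suomela and Wattenhofer [LSW09] discuss its consequences for local algorithms. Devismes, Ilcinkas, Johnen and Mazoit [DIJM23a] give a version of rollback that makes polynomially many moves under an unfair scheduler, still with $O(TS)$ bits. Blin, Fraigniaud, Gay and Todinca [BFGT26] cite this memory bound as their reason for designing a problem-specific algorithm instead.

On the small-memory side, the resynchronizer of Korman, Kutten and Masuzawa [KKM15] uses $O(S+\log n)$ bits and takes $O(T+D)$ synchronous or $O(T+n)$ asynchronous rounds. The synchronizer of [DIJM23b] also has a term linear in $D$. Bitton, Emek, Izumi and Kutten [BEIK21] achieve locality with small messages for a class of randomized algorithms for locally checkable labelings. We make no assumption on the problem that $\mathcal A$ solves.

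*Sparse Covers.* Covers were introduced into network synchronization by Awerbuch and Peleg [AP90]. Awerbuch, Patt-Shamir, Peleg and Saks [APPS92] simulate static protocols with polylogarithmic overhead in networks whose topology changes. Their faults are link failures, whereas ours are arbitrary corruptions of memory. Our clusters come from the procedure of Rozhoň and Ghaffari [RG20], our clocks from [DIJM23b], and the rule for advancing a simulation from Awerbuch's $\alpha$-synchronizer [Awe85].

*Time-Adaptive Recovery.* Kutten and Patt-Shamir [KP99] restore the outputs in $O(f)$ rounds after $f$ faults by replicating data throughout the network. Afek and Dolev [AD02] repair faults locally by storing snapshots of neighborhoods of all radii. Both methods can require $\Omega(n)$ bits per node. The method of Ghosh and He [GH99] uses little memory, but its recovery time can be exponential in $f$. Herman and Pemmaraju [HP00] use error-detecting codes for fault containment. Correcting faults through a hierarchy of scales goes back at least to Gács [Gác86].

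## 2 Preliminaries

The network is a connected graph $G=(V,E)$ with $n\ge2$ nodes. Identifiers have $b=\Theta(\log n)$ bits, and all nodes know $b$ and $T$. We write $N(v)$ for the neighbors of $v$, $N[v]=N(v)\cup\{v\}$, and $B(v,r)$ for the set of nodes within distance $r$ of $v$.

**State Model.** We use the standard atomic-state model. The identifier and input of a node are read-only. Its *state* consists of all its writable variables, and its *memory usage* is the size of its state. As usual, local computation is not charged.

Step $t$ leads from time $t-1$ to time $t$. In each step, an adversary activates a nonempty set of nodes. Each activated node computes a new state from its own data and from the identifiers and time-$(t-1)$ states of its neighbors. Every node is activated infinitely often. In the *synchronous* model, every node is activated in every step.

**Rounds.** Let $\rho_0=0$, and let $\rho_{k+1}$ be the first time by which every node has been activated after time $\rho_k$. A statement holds *from round $k$ on* if it holds at all times $t\ge\rho_k$.

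For $k\ge1$, call an activation of a node *$k$-late* if it is that node's last activation up to time $\rho_k$, or a later one. We use two immediate facts.

- A variable has a property from round $k$ on if and only if it has it after every $k$-late activation of its owner.
- A $(k+1)$-late activation at step $t$ satisfies $t-1\ge\rho_k$. Hence all the states it reads were produced by $k$-late activations.

**The Simulated Algorithm.** In $\mathcal A$, node $v$ passes through $S$-bit states $s_v^0,\dots,s_v^T$. The state $s_v^0$ is determined by the read-only data of $v$. The state $s_v^i$ is determined by that data, the round number $i$, and the identifiers and states $s_u^{i-1}$ of the nodes $u\in N[v]$. The output $y_v$ is a function of $s_v^T$ and has $Y\le S$ bits.

**Definition 2.1 (Self-Stabilizing Simulation).** An algorithm *simulates $\mathcal A$ with stabilization time $\tau$* if, for all initial states and all schedules, every node $v$ outputs $y_v$ from round $\tau$ on.

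**Two Obstructions.** An algorithm is *silent* if its states eventually stop changing. Rollback is silent. The following standard arguments (compare [DGS99]) show that our time bound is essentially optimal, and that silence has to be given up.

**Proposition 2.2.** *A general compiler needs stabilization time at least $T$. If its simulations are silent, then it needs $(T-1)(S-1)/2$ bits per node.*

*Proof.* On a long path, let $y_v$ be the OR of the input bits in $B(v,T)$. Compare the all-zero input with the input that has a single one, at distance $T$ from $v$. Starting from the same states, $v$ behaves identically on both for $T$ synchronous steps. This gives the first claim.

For the second claim, two adjacent nodes can test equality of $(T-1)(S-1)$-bit inputs in $T$ rounds with $S$-bit states. Suppose that one pair of states were final for both $(x,x)$ and $(x',x')$, where $x\ne x'$. It would also be final for $(x,x')$, with the wrong output. So there are at least $2^{(T-1)(S-1)}$ pairs of states. ∎

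## 3 Overview of Our Contribution

**Restarting Locally.** A node that does not keep its history can rerun $\mathcal A$ forever. For this, the nodes of $B(v,T)$ must agree on when a run starts, and agreement across the whole network takes time $D$. We therefore cover the network by overlapping zones of small diameter, each with its own clock. Every node is deep inside one zone and belongs to $O(\log n)$ zones.

**Stabilizing the Cover.** The cover must itself be computed by a self-stabilizing algorithm with small memory. For radius $L$, its construction takes $L\operatorname{polylog} n$ rounds, but consists of only $\operatorname{polylog} n$ searches and summations. We store the result of each one, so the memory does not grow linearly with $L$.

**Checkpoints.** A cover of radius $T$ takes too long to build. We use radius $L=T/\operatorname{polylog} n$ and keep a checkpoint every $L$ rounds of $\mathcal A$. Each stage of the simulation repeatedly recomputes one checkpoint from the previous one.

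**The Difficulty with Asynchrony.** The clock of a zone runs on a subgraph of diameter up to $h=\Theta(L\log^3n)$. The scheduler can stall it at a node for about that many rounds. If each of the $T/L$ stages had to wait for a restart after its input became correct, the total time would be of order $Th/L\gg T$.

**Our Solution: Two Waves.** Clocks control only the restarts, and between restarts a run proceeds at its own pace. Two staggered copies of each run ensure that a restart does not interrupt the result. Each node also remembers the value from which it started a run. If that value disagrees with its current checkpoint, all results that could depend on it are suppressed within $L$ rounds, without waiting for any clock.

Thus a first wave passes through the stages and removes wrong checkpoints. A second wave follows $O(h)$ rounds behind and fills in the right ones. Both waves spend $L$ rounds per stage, so the delay $O(h)$ is paid only once.

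### 3.1 Application to Time-Adaptive Recovery

Suppose that the simulation has run for at least its stabilization time, and an adversary then overwrites the states of $f\ge1$ nodes. The *recovery time* is the number of further rounds until all outputs are permanently correct. The nodes know neither $f$ nor the time of the fault.

**Theorem 3.1 (Time-Adaptive Simulation).** *In synchronous networks of known size $n$, the algorithm $\mathcal A$ has a deterministic simulation with the following guarantees, where $c>0$ is a constant.*

1. *It stabilizes from arbitrary states in $O(T\log^7n)$ rounds.*
2. *Its recovery time is $O(f\log^{10}n)$ for all $f\le cn/\log n$, and for all $f$ if $T\le n$.*
3. *Each node uses $S+O(Y\log n+\log^9n)$ bits.*

Recovery time $\Omega(\min\{f,T\})$ is necessary. In the path example of Proposition 2.2, give the $f$ nodes nearest to $v$ their states from a stabilized execution on the other input. Compared with [KP99], we lose a polylogarithmic factor in time and rely on read-only inputs. In exchange, the memory overhead drops from linear to polylogarithmic.

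The proof stores the outputs in an error-correcting code at each scale $2^j$, and each scale keeps rewriting the one below it. The main danger is that a single fault disturbs a large scale, which much later overwrites many correct nodes. A timer at every node prevents this.

## 4 Data Structure for Local Clocks

**Definition 4.1 (Cover).** An *$L$-cover* is a partition of $V$ into *clusters*. Each cluster $C$ has one of $\chi=b+1$ colors, a *zone* $Z(C)=\bigcup_{v\in C}B(v,L)$, and a *support* $W(C)\supseteq Z(C)$, such that the following hold.

1. Zones of distinct clusters of the same color are at distance more than $2L$.
2. Each induced graph $G[W(C)]$ is connected and has diameter at most $h$. Here $h=O(Lb^3)$ is a known integer with $h\ge L+1$.
3. Each node lies in $O(b^4)$ supports.

In particular, a node lies in at most $\chi$ zones.

**Lemma 4.2 (Self-Stabilizing Cover).** *An $L$-cover that depends only on $G$ and the identifiers can be computed by an asynchronous self-stabilizing algorithm in $O(Lb^7)$ rounds with $O(b^8)$ bits per node. Each node learns the names and colors of its cluster, zones and supports, and its parent in a breadth-first tree of each of its supports.*

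The proof is in Section 9.1. On each support we run the following clock algorithm.

**Fact 4.3 (Unison [DIJM23b]).** *Let $M\ge2h+2$. On connected graphs of diameter at most $h$, there is a deterministic algorithm with $O(\log M)$ bits per node that gives each node a clock in $\mathbb Z_M$. For arbitrary initial states, the following hold from round $O(h)$ on. Adjacent clocks differ by at most one. An activated node with clock $x$ increments it if all its neighbors have clock $x$ or $x+1$, and otherwise leaves it unchanged.*

We take $M=8h$. Fix $r_0=O(Lb^7)$, with $r_0\ge1$, such that the cover and all clocks behave as stated from round $r_0$ on.

At time $\rho_{r_0}$, represent the clocks of a support by integers within $h$ of the clock of one fixed node. Since $M=8h$, adjacent representatives differ by at most one. From then on, increment the representatives without reduction. These *lifted clocks* have two properties.

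- **(C1)** Adjacent lifted clocks differ by at most $1$, so any two differ by at most $h$.
- **(C2)** Their minimum increases in every round, because a node holding the minimum increments when activated.

## 5 Description of the Simulation

Let $k=\lceil T/L\rceil$, and pad $\mathcal A$ with idle rounds to length $kL$.

**Checkpoints.** For $1\le j\le k$, node $v$ has a register $X_v^j$ that holds a state of $\mathcal A$ or $\bot$. Its *correct* value is $s_v^{jL}$. We set $X_v^0=s_v^0$, which cannot be corrupted. The output is read from $X_v^k$. *Stage $j$* simulates rounds $(j-1)L+1,\dots,jL$ of $\mathcal A$.

**Replicas.** There is one *replica* for each stage $j$, zone $Z=Z(C)$ and bit $z\in\{0,1\}$. For this replica, every $v\in Z$ keeps:

- a *level* $\ell_v\in\{-1,\dots,L\}$, where $-1$ means erased;
- a *seed* $g_v$, which is the state from which it started;
- its simulated states of levels $\ell_v$ and $\ell_v-1$, when these levels are nonnegative;
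- a *radius* $d_v\in\{-1,\dots,L\}$, which estimates how far around $v$ the seeds agree with the checkpoints.

For $u\notin Z$, we use the convention $\ell_u=d_u=-1$. The *phase* of the replica at $v$ is $(\text{clock of }v\text{ in }W(C)+4hz)\bmod 8h$, evaluated before the current step. Exactly one of the two values of $z$ gives a phase in $[2h,6h)$.

An activated node runs the cover and clock algorithms, together with the following.

> **Algorithm 1: Activation of node $v$.**
>
> For $j=1,\dots,k$ in order, let $x$ be the value of $X_v^{j-1}$, as already updated in this activation, and do the following.
>
> 1. **Computation.** In each replica of stage $j$ at $v$, apply the first applicable rule, if any.
>    - *Erase.* If the phase is $0$ or $1$, set $\ell_v\gets-1$.
>    - *Seed.* If $\ell_v=-1$ and $x\ne\bot$, set $g_v\gets x$ and $\ell_v\gets0$. The level-$0$ state is $x$.
>    - *Advance.* If $0\le\ell_v<L$ and $\ell_u\in\{\ell_v,\ell_v+1\}$ for all $u\in N(v)$, apply the next round of $\mathcal A$ to the level-$\ell_v$ states of $N[v]$, and increment $\ell_v$.
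> 2. **Verification.** In each such replica, if $\ell_v\ge0$ and $g_v=x$, set $d_v\gets\min\{L,\,1+\min_{u\in N(v)}d_u\}$. Otherwise, set $d_v\gets-1$.
> 3. **Publication.** Select the replica of stage $j$ that belongs to $v$'s own cluster and has phase in $[2h,6h)$. If it has $\ell_v=d_v=L$, copy its level-$L$ state to $X_v^j$. Otherwise, set $X_v^j\gets\bot$.

**Lemma 5.1 (Memory Usage).** *Each node uses $O(\frac TL(S+b)b+b^8)$ bits.*

*Proof.* A node holds $k$ checkpoints and at most $2k\chi$ replicas, each of $O(S+b)$ bits. Its clocks take $O(b^5)$ bits, and the cover takes $O(b^8)$ bits. ∎

## 6 Correctness of the Simulation

Call checkpoint $j$ *sound* if every $X_v^j$ is correct or $\bot$. Call it *complete* if every $X_v^j$ is correct. The two waves of Section 3 are expressed by the following lemma.

**Lemma 6.1 (Technical Lemma for Checkpoints).** *Let $1\le j\le k$ and $a\ge r_0+7h$. Suppose that checkpoint $j-1$ is sound from round $a$ on.*

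1. *Checkpoint $j$ is sound from round $a+L$ on.*
2. *If checkpoint $j-1$ is also complete from round $a+7h$ on, then checkpoint $j$ is complete from round $a+7h+L$ on.*

*Proof of Theorem 1.1.* Checkpoint $0$ is always complete. By induction, checkpoint $j$ is sound from round $r_0+7h+jL$ on and complete from round $r_0+14h+jL$ on. For $j=k$, the latter bound is $T+O(Lb^7)$. Lemma 5.1 bounds the memory.

For the last assertion, let $c_0$ be the constant in $O(Lb^7)$, and take $L=\lfloor\epsilon T/(c_0b^7)\rfloor$. If $L\ge1$, then $T/L=O(b^7/\epsilon)$ and the bounds follow. Otherwise $T=O(b^7/\epsilon)$, and we use rollback: each node stores $s_v^0,\dots,s_v^T$ and recomputes all of them at each activation. Entry $i$ is then correct from round $i+1$ on. ∎

## 7 Technical Proofs for Checkpoints

Fix a stage $j$ and an activation of a node $v$ at step $t$, where $t-1\ge\rho_{r_0}$. All variables in this section belong to the replica that this activation selects for publication. Its zone $Z$ contains $B(v,L)$.

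Let $\kappa_u(t')$ be the lifted clock of $u$ at time $t'$. Shift all these clocks by a common constant so that $\kappa_v(t-1)\in[2h,6h)$ equals the phase seen by $v$. The phase seen by $u$ at step $t'$ is then $\kappa_u(t'-1)\bmod 8h$.

### 7.1 The Selected Replica Is Fresh

**Lemma 7.1.** *Suppose that $a'\ge r_0$ and $t-1\ge\rho_{a'+7h}$. Then each $u\in Z$ has a step $e_u$, with $\rho_{a'}<e_u<t$, at which $\kappa_u$ goes from $0$ to $1$. Moreover, the following hold.*

1. *At time $e_u$ we have $\ell_u=-1$. During $[e_u,t]$, the level $\ell_u$ never decreases and the seed $g_u$ is written at most once. We call this seed* fresh.
2. *For adjacent $u,w\in Z$, we have $\ell_w\le\ell_u+1$ throughout $[\max\{e_u,e_w\},t]$.*
3. *If $\ell_u=i\ge0$ at a time in $[e_u,t]$, then all nodes of $B(u,i)$ have written fresh seeds by that time. The level-$i$ state of $u$ is the result of the first $i$ rounds of stage $j$ on these seeds.*

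*Proof.* By (C1), all clocks at time $t-1$ lie in $[h,7h)$. By (C1) and (C2), all clocks at time $\rho_{a'}$ are at most $\kappa_v(t-1)-7h+h<0$. Hence $e_u$ exists, and $u$ erases at that step.

In the steps of $(e_u,t]$, node $u$ sees a nondecreasing phase in $[1,7h)$. Any further erasure occurs at phase $1$, before $u$ can write a seed. This proves statement 1.

Suppose that $w$ advances at a step $t'\in(e_w,t]$. Then all its neighbors lie in $Z$, and $\kappa_w(t'-1)\ge2$. Each neighbor $u$ thus has $\kappa_u(t'-1)\ge1$, which means $e_u\le t'-1$. So $w$ uses only simulated states that its neighbors produced after their erasures. Statement 3 follows by induction on the level.

Finally, $w$ advances to a level $i\ge1$ only after each neighbor has reached level $i-1$. Together with statement 1, this proves statement 2, which is trivial when $\ell_w\le0$. ∎

### 7.2 Wrong Checkpoints Disappear

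*Proof of Lemma 6.1(1).* Let the activation of $v$ at step $t$ be $(a+L)$-late. Then $t-1\ge\rho_a$, so Lemma 7.1 applies with $a'=r_0$.

Suppose that $v$ publishes an incorrect value other than $\bot$. By Lemma 7.1(3), some $u\in B(v,L)$ has an incorrect fresh seed. The activation that wrote this seed ended with the same incorrect value in $X_u^{j-1}$, so it was not $a$-late.

Every $a$-late activation of $u$ up to step $t$ therefore comes after that one. It finds the same seed, by Lemma 7.1(1), and its value $x$ is correct or $\bot$. Hence it sets $d_u=-1$.

Let $u=u_0,\dots,u_q=v$ be a shortest path. It lies in $Z$, and $q\le L$. Verification never sets the radius of a node above one plus the radius of a neighbor. By induction on $i$, every $(a+i)$-late activation of $u_i$ up to step $t$ ends with $d_{u_i}\le i-1$. In particular, step $t$ ends with $d_v\le q-1<L$. So $v$ publishes $\bot$, a contradiction. ∎

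### 7.3 Correct Checkpoints Appear and Persist

*Proof of Lemma 6.1(2).* Put $c=a+7h$, and let the activation of $v$ at step $t$ be $(c+L)$-late. Then $t-1\ge\rho_c$, so Lemma 7.1 applies with $a'=a$. All fresh seeds are written after time $\rho_a$, and so they are correct. It remains to show that step $t$ ends with $\ell_v=d_v=L$.

We prove the following claim for $i=0,\dots,L$.

> Let $u\in B(v,L-i)$. Every $(c+i)$-late activation of $u$ at a step $t'\le t$ with $\kappa_u(t'-1)\ge2i+2$ ends with $\ell_u\ge i$ and $d_u\ge i$.

Such an activation sees a phase in $[2,7h)$, so it does not erase. It is $c$-late, so its value $x$ is correct. Node $u$ either already has a fresh seed or writes one now. Thus $\ell_u\ge0$ and $g_u=x$ at verification, which gives $d_u\ge0$. This proves the claim for $i=0$.

Now let $i\ge1$ and $w\in N[u]\subseteq B(v,L-i+1)$. The last activation of $w$ before step $t'$ is $(c+i-1)$-late. It began with a clock value of at least
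$$\kappa_w(t'-1)-1\ \ge\ \kappa_u(t'-1)-2\ \ge\ 2(i-1)+2 .$$
By induction, $\ell_w\ge i-1$ and $d_w\ge i-1$ at time $t'-1$. If $\ell_u=i-1$ at that time, then Lemma 7.1(2) shows that all neighbors have level $i-1$ or $i$, so $u$ advances. In either case, the activation ends with $\ell_u\ge i$, and verification gives $d_u\ge i$. This proves the claim.

Since $\kappa_v(t-1)\ge2h\ge2L+2$, the claim applies to step $t$ with $u=v$ and $i=L$. By Lemma 7.1(3), the published value is correct. ∎

## 8 Simulation in Synchronous Networks

### 8.1 Sharing a Single Work Register

For the application, we also allow each node a *varying input*. It may change at every step, and $\mathcal A$ uses it only to form $s_v^0$. Theorem 1.2 is the case of the next lemma in which nothing varies.

**Lemma 8.1 (Tracking).** *There are $\tau=O(Tb^7)$ and a synchronous algorithm with $S+Y+O(b^8)$ bits per node such that the following holds for arbitrary initial states. At every time $t\ge\tau$, the output of each node equals its output under $\mathcal A$ on the inputs as they stood at some single time in $[t-\tau,t]$.*

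*Proof.* Overlapping zones take turns by using coprime periods, a familiar device from wake-up scheduling. Compute a $T$-cover, and fix distinct primes $p_1,\dots,p_\chi$ between $2\chi$ and $O(\chi\log\chi)$.

A support of color $c$ keeps a counter modulo $P_c=p_c(T+1)$. Its root increments the counter, and every other node takes its parent's value plus one. From some time $r_1=O(Tb^7)$ on, all counters of a support agree. A zone is *open* while its counter is in $[0,T]$, and these $T+1$ steps form a *run*.

Each node has one work register, which holds $\bot$ or a color together with a state of $\mathcal A$. After updating its counters, node $u$ checks whether exactly one of its zones is open. If so, let this zone have color $c$ and counter $i$.

- If $i=0$, then $u$ writes $c$ and the state $s_u^0$ for its current input.
- If $i\ge1$ and all work registers of $N[u]$ have color $c$, then $u$ writes $c$ and the result of applying round $i$ of $\mathcal A$ to them.

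In all other cases, $u$ writes $\bot$. Whenever it writes a state with $i=T$, it updates its output register. The memory bound is immediate.

Zones of the same color are not adjacent. By induction on $i$, every state written in a run that starts after time $r_1$ is therefore the true state $s_u^i$ for the inputs read at the start of that run.

It remains to show that outputs are updated often. Let $v$ belong to a cluster $C$ of color $c$. By Definition 4.1(1), at most $\chi-1$ other zones meet $B(v,T)$, and none of them has color $c$. If a run of $Z(C)$ overlaps no run of these zones, then all nodes of $B(v,T-i)$ write a state at counter $i$. Hence $v$ updates its output.

Consider one such zone, of color $c'$. The runs of the two zones start at times $t_0+\alpha P_c$ and $t_1+\alpha'P_{c'}$, for integers $\alpha,\alpha'$. They overlap only if the difference of these times lies in $[-T,T]$. The difference is fixed modulo $T+1$, so it has at most two possible values in that range. Each value determines $\alpha$ modulo $p_{c'}$.

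Thus each other zone overlaps at most two of any $2\chi$ consecutive runs of $Z(C)$. Since $2(\chi-1)<2\chi$, one of these runs is undisturbed. We can take $\tau=r_1+(2\chi+2)\max_cP_c$. ∎

### 8.2 Recovering from Few Faults

The following lemma, proved in Section 9.2, concerns ordinary fault-free algorithms.

**Lemma 8.2 (Records).** *There are numbers $m_j=\Theta(2^jb)$, increasing in $j\ge0$, such that the following holds whenever $m_j\le n$. The graph, the identifiers and the outputs $(y_v)$ determine a* scale-$j$ record *of $2Y$ bits for each node. Each of the following tasks takes $O(2^jb^3)$ rounds with states of $O(Y+b)$ bits:*

1. *computing the scale-$j$ records from the outputs;*
2. *computing all outputs from scale-$j$ records of which at most $2^j$ are wrong.*

*Proof of Theorem 3.1.* Let $J$ be the largest $j\ge0$ with $m_j\le n$ and $2^jb^3\le T$, or $J=-1$ if there is none. Define the scale-$(-1)$ record of $v$ to be $y_v$. Node $v$ has a register $R_j(v)$ for each scale $-1\le j\le J$, and it outputs $R_{-1}(v)$.

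**Proposals.** Let $\mathcal A_{J+1}$ run $\mathcal A$ and then compute the scale-$J$ records. For $0\le j\le J$, let $\mathcal A_j$ take $R_j$ as its varying input, decode it, and compute the scale-$(j-1)$ records. We run all these algorithms in parallel using Lemma 8.1. Their tracking times are
$$\tau_{J+1}=O(Tb^7),\qquad \tau_j=O(2^jb^{10})\quad(0\le j\le J).$$
The output at $v$ of the simulation of $\mathcal A_j$ is the *proposal* for $R_{j-1}(v)$.

**Timers.** The register $R_{j-1}(v)$ has a timer in $\{0,\dots,\tau_j\}$. In each step, if the proposal equals the register, the timer is reset to $0$. If they differ and the timer is below $\tau_j$, it is incremented. Otherwise, the proposal is copied to the register and the timer is reset.

Since $J\le b$, the total memory is $S+O(Yb+b^9)$.

Say that $\mathcal A_j$ is *well fed* from time $t$ on if $j=J+1$, or if at most $2^j$ registers $R_j(v)$ are wrong at each time from $t$ on. In that case, Lemmas 8.1 and 8.2 show that all its proposals are correct from time $t+\tau_j$ on. This has two consequences.

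- **(Repair)** If $\mathcal A_j$ is well fed from time $t$ on, then from time $t+2\tau_j+1$ on, all registers $R_{j-1}(v)$ are correct and their timers are zero.
- **(Protection)** Suppose that $\mathcal A_j$ is well fed from time $0$ on, and that $R_{j-1}(v)$ is correct with timer zero at time $0$. Then $R_{j-1}(v)$ never changes. Indeed, only the first $\tau_j$ steps can read a wrong proposal, whereas an overwrite takes $\tau_j+1$ such steps.

Applying (Repair) for $j=J+1,\dots,0$ gives stabilization in $\sum_j(2\tau_j+1)=O(Tb^7)$ rounds. After that, all registers are correct and all timers are zero.

Now let a set $F$ of $f$ nodes be corrupted, and call this moment time $0$. Put $j^*=\lceil\log_2f\rceil$, and first suppose that $j^*\le J$.

We show by downward induction that $\mathcal A_j$ is well fed from time $0$ on, for every $j\ge j^*$. This is true for $j=J+1$. If it is true for some $j>j^*$, then (Protection) shows that $R_{j-1}(v)$ is always correct for $v\notin F$. Since $f\le2^{j-1}$, it is true for $j-1$.

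Applying (Repair) for $j=j^*,\dots,0$ now gives recovery time
$$\sum_{j\le j^*}(2\tau_j+1)=O(fb^{10}).$$

Finally, suppose that $j^*>J$. Then $T=O(fb^3)$ or $n=O(fb)$. The second case is excluded when $f\le cn/\log n$ for a small constant $c$, and it implies the first when $T\le n$. In the first case, the stabilization time is itself $O(fb^{10})$. ∎

## 9 Subroutines for Covers and Codes

### 9.1 Computing the Cover

We prove Lemma 4.2. The clustering procedure and its analysis are due to Rozhoň and Ghaffari [RG20]. We give them in a form that can be made self-stabilizing with little memory.

**Construction.** Put $r=4L$ and $K=2b^3$. The colors are built one after another. For the current color, let $U$ be the set of unclustered nodes. Initially, each node of $U$ is *alive* and is labeled by its own identifier $a$, and $W_a$ consists of that node. Let $C_a$ denote the current set of alive nodes with label $a$.

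There are $b$ epochs. In epoch $i$, an alive node is *blue* if bit $i$ of its label is $0$, and *red* otherwise. An epoch consists of $2b^2$ iterations of the following steps.

1. Each $v\in V$ finds the lexicographically least pair $(\operatorname{dist}(v,u),\operatorname{label}(u))$ over blue nodes $u\in B(v,r)$, if there is one. If this pair has label $a$, then $v$ joins $W_a$. If $v$ is red, it also *applies* to $C_a$.
2. A blue cluster $C_a$ with more than $|C_a|/(2b)$ applicants *accepts*, and they take label $a$. Otherwise it *rejects*, and its applicants die.

After these $K$ iterations, the nonempty sets $C_a$ become the clusters of the current color, with supports $W_a\cup Z(C_a)$.

**Separation.** A blue cluster loses no nodes during an epoch. It cannot accept in all iterations, since its size would then exceed $(1+\frac1{2b})^{2b^2}\ge2^b\ge n$. When it rejects, every red node within distance $r$ of it has applied to some cluster, and so turns blue or dies. It then receives no more applications in that epoch. Hence no red node is within distance $r$ of a blue node when the epoch ends.

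We claim that after epoch $i$, the labels of alive nodes within distance $r$ of each other agree on their first $i$ bits. Indeed, an applicant takes its new label from an alive node within distance $r$. By induction, epoch $i$ therefore preserves the first $i-1$ bits of every surviving node's label. The previous paragraph gives agreement on bit $i$.

So final clusters of one color are more than $4L$ apart, and their zones are more than $2L$ apart.

**Number of Colors.** In one epoch, each blue cluster $C_a$ kills at most $|C_a|/(2b)$ nodes. At most $|U|/2$ nodes die over all epochs. Thus $b+1$ colors suffice.

**Supports.** We always have $C_a\subseteq W_a$. A node with pair $(\delta,a)$ and $\delta>0$ has a neighbor with pair $(\delta-1,a)$. Each iteration therefore keeps $G[W_a]$ connected and increases its radius around node $a$ by at most $r$. We can take $h=2(Kr+L)$. A node joins at most one set $W_a$ per iteration, so it lies in at most $K+2$ supports of each color.

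**Self-Stabilizing Implementation.** Each iteration has its own variables, which are recomputed at every activation. Two primitives suffice.

*Search.* Given labeled sources and a depth bound $R$, a source writes $(0,\text{label})$. Every other node takes the least pair among its neighbors and increments the first coordinate, writing $\infty$ if that coordinate exceeds $R$.

Count rounds from the moment when the sources are fixed. By induction on $i\le R+1$, from round $i$ on, nodes at distance less than $i$ from the sources hold their correct pair, and all other nodes hold a first coordinate of at least $i$. So the search settles in $R+1$ rounds. With a single source, it also gives a breadth-first tree, with ties broken by identifiers.

*Summation.* On a fixed tree of depth at most $h$, each node writes its own contribution plus the values of its children. In a second variable, it copies the root's total from its parent. This settles in $O(h)$ rounds.

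Step 1 is one search in $G$. Step 2 needs one search and two summations in each $G[W_a]$, to count the members and the applicants. These run in parallel, with a table of $O(K)$ entries at each node, indexed by label and of $O(b)$ bits each. The final zones and trees are found in the same way.

Once all earlier variables have settled, an iteration settles in $O(h)$ rounds, and it occupies $O(Kb)$ bits. There are $\chi K=O(b^4)$ iterations. The totals are $O(Lb^7)$ rounds and $O(b^8)$ bits. ∎

### 9.2 Encoding and Decoding with Low Memory Usage

We prove Lemma 8.2. We use expander codes [SS96], with majority decoding over a large alphabet in the spirit of [JXHC09]. Put $\phi=2^j$, $\Delta=b+3$ and $m=m_j=2^{34}\phi\Delta$.

**The Matrix.** There is a binary matrix $H$ with $m$ rows, $2^{b+1}$ columns and $\Delta$ ones per column, in which any $s\le4\phi$ columns meet at least $\frac{15}{16}\Delta s$ rows.

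To see this, split the rows into $\Delta$ equal blocks, and let each column choose a random row in each block. For a fixed set of $s$ columns, each choice repeats an earlier one with conditional probability at most $2^{-32}$. The probability of at least $\Delta s/16$ repetitions is thus at most $2^{\Delta s}2^{-2\Delta s}$. A union bound gives failure probability at most $\sum_{s\ge1}4^{-s}<1$. We fix the lexicographically first such $H$ as part of the program.

Choose columns that form a basis of the column space of $H$ over $\mathbb F_2$, and call them *parity columns*. There are at most $m\le2^b$ of them. So we can assign a distinct non-parity column to every possible identifier.

**Regions.** We use the ruling set construction of [AGLP89]. All nodes start as candidates. For $i=1,\dots,b$, a candidate whose $i$-th identifier bit is $1$ withdraws if it is within distance $2m$ of a candidate whose $i$-th bit is $0$.

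The survivors are more than $2m$ apart, and every node is within distance $2mb$ of one. Each node joins its closest survivor, with ties broken by identifiers. This partitions $V$ into *regions*, each with a spanning tree of depth at most $2mb$.

A region contains a ball of radius $m$, so it has at least $m$ nodes. A depth-first token numbers $m$ of them within $2m$ moves, and the $i$-th numbered node takes charge of the $i$-th parity column. All of this takes $O(mb)$ rounds and $O(b)$ bits.

**Records.** Each region has a word $w$, indexed by the columns of $H$, with entries in $\mathbb F_2^Y$. It holds $y_v$ in the column of each member $v$, and $0$ in all other non-parity columns. Its parity entries are the unique ones for which $Hw=0$. The record of $v$ consists of $y_v$ and the parity entry in its charge, or $0$ if there is none.

**Passes.** For any word held in this way, a *pass* streams the entries of $Hw$ past all nodes of the region. In round $i+2mb-\delta$, a node of depth $\delta$ adds its contribution to row $i$ to the sums that its children computed in the previous round. The root's totals travel down the tree at one level per round. A pass takes $O(mb)$ rounds and $O(Y+b)$ bits.

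**Encoding.** Run one pass with all parity entries equal to zero. Each required parity entry is a fixed linear combination of the streamed entries, and the node in charge accumulates it.

**Decoding.** Suppose that a region holds $w+e$, where $e$ has support $\mathcal E$ and $|\mathcal E|\le2\phi$. This is the case if at most $\phi$ records are wrong.

During a pass, the holder of a column $q$ applies the Boyer–Moore vote [BM91] to the entries of $H(w+e)=He$ in the $\Delta$ rows of $q$. This one-pass procedure stores one entry and one counter, and returns the strict majority value whenever there is one. The holder adds the returned value to its entry.

If more than half of the rows of $q$ meet no column of $\mathcal E\setminus\{q\}$, then the majority value is $e_q$, and entry $q$ ends up correct. Call $q$ *bad* otherwise. If $\mathcal E$ is empty, no column is bad. Otherwise, we count the bad columns as follows.

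- By expansion, at most $\Delta|\mathcal E|/8$ ones in the columns of $\mathcal E$ lie in rows shared by two or more of these columns. So at most $|\mathcal E|/4$ columns of $\mathcal E$ are bad.
- Let $Q$ be a set of at most $|\mathcal E|$ bad columns outside $\mathcal E$. Expansion of $\mathcal E\cup Q$ gives $\frac{15}{16}(|\mathcal E|+|Q|)\le|\mathcal E|+\frac12|Q|$, that is, $|Q|\le|\mathcal E|/7$. So at most $|\mathcal E|/7$ columns outside $\mathcal E$ are bad.

Since $\frac14+\frac17<\frac12$, each pass at least halves the number of errors. After $j+2=O(b)$ passes, none remain. The total time is $O(mb^2)=O(2^jb^3)$. ∎
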